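\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\a}{\alpha}
\newcommand{\g}{\gamma}

\title{Best constants in bounds on Tur\'an determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $xp_n=(1-\a_n)p_{n+1}+\a_np_{n-1}$ with $\a_0=0$, $p_0=1$, and let
$\Delta_n=p_n^2-p_{n-1}p_{n+1}$. Berg and Szwarc proved that
$\Delta_n(x)\ge c\,\Delta_n(0)(1-x^2)$ on $[-1,1]$ when $\a_n\le1/2$ is increasing and satisfies a concavity condition. We remove the concavity condition and show that the best constant is then $c=\a_1$. Under their condition the best constant is $4\a_1/(1+2\a_1)$. For concave sequences the inequality holds with an absolute constant, whose best value is an algebraic number $c_*\approx0.8763$. We also find the best upper bound for decreasing coefficients.
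\end{abstract}

\section{Introduction}

Throughout the paper $(p_n)$ is the sequence of polynomials determined by
\begin{equation}\label{eq:rec}
\begin{gathered}
xp_n(x)=\g_np_{n+1}(x)+\a_np_{n-1}(x),\quad n\ge0,\qquad p_0=1,\\
\g_n=1-\a_n,\qquad \a_0=0,\qquad 0<\a_n<1\ \text{ for } n\ge1.
\end{gathered}
\end{equation}
These polynomials satisfy $p_n(1)=1$ and are orthogonal with respect to a symmetric probability measure $\mu$ on $[-1,1]$. The Tur\'an determinant and its normalized version are the even polynomials
$$
\Delta_n(x)=p_n^2(x)-p_{n-1}(x)p_{n+1}(x),\qquad
f_n(x)=\frac{\Delta_n(x)}{1-x^2},\qquad n\ge1.
$$

Szwarc \cite[Thm.~1]{Szw} showed that $\Delta_n>0$ on $(-1,1)$ under either of the following conditions, where monotonicity is always meant in the weak sense:
\begin{enumerate}
\item[(I)] $(\a_n)_{n\ge1}$ is increasing and $\a_n\le1/2$;
\item[(D)] $(\a_n)_{n\ge1}$ is decreasing and $\a_n\ge1/2$.
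\end{enumerate}
Berg and Szwarc made this quantitative. Their main result \cite[Thm.~2.5]{BS} is the estimate
\begin{equation}\label{eq:purpose}
f_n(x)\ge c\,f_n(0),\qquad -1<x<1,\ n\ge1,
\end{equation}
with $c=2\a_1\g_2/\g_1$. It assumes (I) and, in addition, that
$$
b_n=\a_n\g_{n+1}
$$
is increasing. The extra assumption holds if $(\a_n)_{n\ge0}$ is concave.

We shall prove that \eqref{eq:purpose} follows from (I) alone, and we determine the best constant in each of the three classes:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|l}
hypothesis & $c$ in \cite{BS} & best $c$ & \\ \hline
(I) & none & $\a_1$ & Theorem \ref{thm:mono}\\
(I), $(b_n)$ increasing & $2\a_1\g_2/\g_1$ & $4\a_1/(1+2\a_1)$ & Theorem \ref{thm:b}\\
(I), $(\a_n)_{n\ge0}$ concave & $2\a_1\g_2/\g_1$ & $c_*\approx0.8763$ & Theorem \ref{thm:concave}
\end{tabular}
\end{center}
In the first two lines the constant is best possible for every prescribed $\a_1<1/2$. In the third line it is the best constant valid for the whole class, namely
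\begin{equation}\label{eq:cstar}
c_*=1-\max_{0\le s\le1/3}\varphi(s),\qquad
\varphi(s)=\frac{s(1-2s-s^2)^2}{(1+s)^2(1-2s)^2}.
\end{equation}
The maximum is attained at the real root $s_*\approx0.2306$ of $2s^3+s^2+4s=1$. For comparison, the constant of \cite{BS} is at most $2\a_1$, so it can be arbitrarily small for concave sequences.

Under (D), with $(b_n)_{n\ge1}$ decreasing, we obtain the reverse of \eqref{eq:purpose} with the best constant $4\a_1/(1+2\a_1)<4/3$. Here (D) alone gives no bound in terms of $\a_1$, see Remark \ref{rem:D}.

The model for these questions is the family of ultraspherical polynomials, orthogonal with respect to $(1-x^2)^\a\,dx$. For them $f_n$ is monotone on $[0,1]$ by \cite{TN} and \cite{VL}, and so
\begin{equation}\label{eq:ultra}
f_n(0)\le f_n(x)\le f_n(1),\qquad -1\le x\le1,\quad \a\ge-1/2.
\end{equation}
Proposition \ref{prop:end} shows that the right-hand inequality holds whenever (I) does. Theorem \ref{thm:concave} shows that the left-hand one holds for all concave sequences up to the factor $c_*$. An example in \cite[Rem.~2.8]{BS} already shows that some factor is needed.

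Further criteria for positivity of Tur\'an determinants were given by Krasikov \cite{Kr}, Szwarc \cite{Szw2} and Kahler \cite{Ka}. The last of these is closest to our subject. By \cite[Thm.~2.1]{Ka}, under conditions which include (I) and (D), there is for each $n$ some $\kappa_n>0$ with $f_n\ge\kappa_n$ on $[-1,1]$. That theorem does not compare $\kappa_n$ with $f_n(0)$, and we know of no earlier improvement of \eqref{eq:purpose}. For refinements in the classical families see \cite{KR} and \cite{Ni}.

Our proofs start from two identities of Berg and Szwarc, which appear below as Proposition \ref{prop:E} and formula \eqref{eq:fund}. The device of passing from $\Delta_n$ directly to $\Delta_{n+2}$ was used by Kahler \cite{Ka}, with a different identity from our Proposition \ref{prop:two}.

Corollary \ref{cor:density} gives sharp bounds for the density of $\mu$, and Section 4 treats the continuous $q$-ultraspherical polynomials. Results from \cite{BS} are numbered as in the arXiv version.

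\section{Main results}

Put $t_n=\g_n-\a_n$, $h_0=1$ and $h_n=\g_1\cdots\g_n/(\a_1\cdots\a_n)$. Define
\begin{gather*}
w_n=h_n\frac{p_n^2+p_{n+1}^2-2xp_np_{n+1}}{1-x^2},\qquad
z_n=h_n\frac{p_n^2-p_{n+1}^2}{1-x^2},\qquad n\ge0,\\
E_n=2\a_nh_nf_n=2\g_nh_{n-1}f_n,\qquad n\ge1.
\end{gather*}
We begin with a rearrangement of \cite[Prop.~2.1]{BS}.

\begin{prop}\label{prop:E}
We have $E_1=2\a_1$, and for $n\ge1$
\begin{equation}\label{eq:E}
E_n=w_n-t_nz_n,\qquad E_{n+1}=w_n-t_{n+1}z_n.
\end{equation}
Under {\rm(I)} or {\rm(D)} we can write $t_{n+1}=\theta_nt_n$ with $0\le\theta_n\le1$, and then
\begin{equation}\label{eq:convex}
E_{n+1}=\theta_nE_n+(1-\theta_n)w_n,\qquad n\ge1.
\end{equation}
\end{prop}

\begin{proof}
Eliminating $p_{n-1}$ from $\Delta_n$ and $p_{n+2}$ from $\Delta_{n+1}$ by \eqref{eq:rec}, we find
\begin{align*}
\a_n\Delta_n&=\a_np_n^2+\g_np_{n+1}^2-xp_np_{n+1},\\
\g_{n+1}\Delta_{n+1}&=\a_{n+1}p_n^2+\g_{n+1}p_{n+1}^2-xp_np_{n+1}.
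\end{align*}
Since $2\a_k=1-t_k$ and $2\g_k=1+t_k$, this is \eqref{eq:E}, and \eqref{eq:convex} follows. The second formula also holds for $n=0$, where $w_0=z_0=1$. This gives $E_1$.
\end{proof}

Let $q_n=(p_{n+2}-p_n)/(x^2-1)$ and $q_{-1}=0$. By \cite[Thm.~2.3]{BS} and the recurrence stated just before it,
$$
f_n=\a_n\g_nq_{n-1}^2-\a_{n-1}\g_{n+1}q_{n-2}q_n,\qquad
xq_n=\g_{n+2}q_{n+1}+\a_nq_{n-1}.
$$
For the monic polynomials $\pi_n=\g_1\cdots\g_{n+1}q_n$ these formulas become
\begin{gather}
\pi_{n+1}=x\pi_n-b_n\pi_{n-1},\qquad \pi_{-1}=0,\quad\pi_0=1,\label{eq:pi}\\
f_n=\frac{\a_n\g_n}{(\g_1\cdots\g_n)^2}
\Big(\pi_{n-1}^2-\frac{\a_{n-1}}{\a_n}\pi_{n-2}\pi_n\Big).\label{eq:fund}
\end{gather}

\begin{thm}\label{thm:mono}
Assume {\rm(I)}. Then
$$
f_n(x)>\frac{\a_1}{h_{n-1}}\ge\a_1f_n(0),\qquad -1<x<1,\ n\ge1.
$$
For every $\a\in(0,1/2)$ the infimum of $f_n(x)/f_n(0)$, taken over these $x$ and $n$ and over all sequences satisfying {\rm(I)} with $\a_1=\a$, is equal to $\a$.
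\end{thm}

\begin{proof}
As in \cite[Lemma 2.6]{BS}, the recurrence at $x=0$ gives
\begin{equation}\label{eq:zero}
h_{2m}f_{2m}(0)=h_{2m+1}f_{2m+1}(0)
=\prod_{k=1}^m\frac{\a_{2k-1}\g_{2k}}{\a_{2k}\g_{2k-1}}\le1,
\end{equation}
and $h_1f_1=1$. Hence $f_n(0)\le1/h_n\le1/h_{n-1}$. It remains to show that $f_n>\a_1/h_{n-1}$, that is,
\begin{equation}\label{eq:goal}
E_n>\a_1(1+t_n).
\end{equation}

Fix $0\le x<1$ and put $S=\sqrt{1-x^2}$. Let $N\ge1$ be the first index with $t_N<S$, and let $N=\infty$ if there is none. For $1\le n<N$ we have $z_n\ge0$ by Lemma \ref{lem:ratio} below, so $E_{n+1}-E_n=(t_n-t_{n+1})z_n\ge0$. Thus $E_n\ge2\a_1$ for $1\le n\le N$, which proves \eqref{eq:goal} in this range.

For $n\ge N$ we prove the stronger inequality
\begin{equation}\label{eq:ind}
E_n>\a_1(1+t_n/S)
\end{equation}
by induction. It holds for $n=N$ because $E_N\ge2\a_1$ and $t_N<S$. Observe that
\begin{align*}
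p_n^2+p_{n+1}^2-2xp_np_{n+1}
&=\frac{1-x}2(p_n+p_{n+1})^2+\frac{1+x}2(p_n-p_{n+1})^2\\
&\ge S\,|p_n^2-p_{n+1}^2|.
\end{align*}
Therefore $|z_n|\le w_n/S$, and \eqref{eq:E} gives $E_n\le w_n(1+t_n/S)$. If \eqref{eq:ind} holds for $n$, it follows that $w_n>\a_1$. By \eqref{eq:convex} we then get
$$
E_{n+1}>\theta_n\a_1(1+t_n/S)+(1-\theta_n)\a_1=\a_1(1+t_{n+1}/S).
$$

To see that the constant is best possible, let $\g=1-\a$ and take
\begin{equation}\label{eq:step}
\a_1=\dots=\a_{2m}=\a,\qquad \a_k=1/2\ \text{ for } k>2m.
\end{equation}
Then $b_1=\dots=b_{2m-1}=\a\g$ and $b_{2m}=\a/2$. For $x=2\sqrt{\a\g}\cos\phi$ and $k\le2m$ we have $\pi_k(x)=(\a\g)^{k/2}U_k$, where $U_k=\sin(k+1)\phi/\sin\phi$. From \eqref{eq:pi} and \eqref{eq:fund} we obtain
\begin{equation}\label{eq:example}
\frac{f_{2m+1}(x)}{f_{2m+1}(0)}
=U_{2m}^2-4\a U_{2m}U_{2m-1}\cos\phi+\frac{\a}{\g}U_{2m-1}^2.
\end{equation}
Put $t=\g-\a$ and $\phi=\pi/(2m+\g/t)$. As $m\to\infty$ we have $U_{2m-1}\to\g/t$ and $U_{2m}\to\g/t-1=\a/t$. So \eqref{eq:example} tends to
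$(\a^2-4\a^2\g+\a\g)/t^2=\a$.
\end{proof}

\begin{lem}\label{lem:ratio}
Assume {\rm(I)}, $n\ge1$, $0\le x<1$ and $\sqrt{1-x^2}\le t_n$. Then $0<p_{n+1}(x)\le p_n(x)$.
\end{lem}

\begin{proof}
The hypothesis says that $x\ge2\sqrt{\a_n\g_n}$. Let $\rho=\sqrt{\a_n/\g_n}\le1$. We show that $y_k=p_{k+1}(x)/p_k(x)$ lies in $[\rho,1]$ for $0\le k\le n$. This is true for $y_0=x\ge2\g_n\rho$. If it is true for $y_{k-1}$, then $\g_ky_k=x-\a_k/y_{k-1}$ is at most $1-\a_k=\g_k$. It is also at least $\g_k\rho$, because
$$
\frac{\a_k}\rho+\g_k\rho=\rho+\a_k\Big(\frac1\rho-\rho\Big)
\le\frac{\a_n}\rho+\g_n\rho=2\sqrt{\a_n\g_n}\le x.\qedhere
$$
\end{proof}

The comparison with the endpoint needs no constant.

\begin{prop}\label{prop:end}
For $-1\le x\le1$ and $n\ge1$ we have $f_n(x)\le f_n(1)$ under {\rm(I)}, and $f_n(x)\ge f_n(1)$ under {\rm(D)}.
\end{prop}

\begin{proof}
By \eqref{eq:rec}, $p_{k+1}+p_{k-1}-2xp_k=-t_k(p_{k+1}-p_{k-1})$. Multiplying by $(p_{k+1}-p_{k-1})/(1-x^2)$ we get
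$$
\frac{w_k}{h_k}-\frac{w_{k-1}}{h_{k-1}}=-t_k(1-x^2)q_{k-1}^2.
$$
Since $w_0=1$, this shows that $w_k(x)\le h_k=w_k(1)$ under (I), and the reverse under (D). Now use \eqref{eq:convex} and induction.
\end{proof}

For the remaining theorems we raise the index in steps of two. Put $d_n=\a_{n+1}-\a_n$ and
$$
P_j=\frac{d_{2j-1}}{\g_{2j-1}},\qquad Q_j=\frac{d_{2j}}{\a_{2j+1}},\qquad
r_j=\frac{b_{2j}}{b_{2j-1}},\qquad j\ge1.
$$
For $j\ge0$ define the polynomials
$$
R_j=\frac{f_{2j+1}(x)}{f_{2j+1}(0)},\qquad
u_j=\frac{\pi_{2j}(x)}{\pi_{2j}(0)},\qquad
v_{j+1}=\frac{\pi_{2j+1}(x)}{x\,\pi_{2j}(0)}.
$$
Then $R_0=u_0=v_1=1$. Since $\pi_{2j}(0)=-b_{2j-1}\pi_{2j-2}(0)$, the recurrence \eqref{eq:pi} reads
\begin{equation}\label{eq:uv}
\delta_j:=u_{j-1}-u_j=\frac{x^2v_j}{b_{2j-1}},\qquad v_{j+1}=u_j+r_jv_j,\qquad j\ge1.
\end{equation}
In particular $\delta_jv_j\ge0$ for all real $x$.

\begin{prop}\label{prop:two}
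For $j\ge1$ we have
\begin{align}
R_j-Q_ju_j^2&=(1-Q_j)(u_{j-1}u_j+r_j\delta_jv_j),\label{eq:out}\\
R_{j-1}-P_ju_{j-1}^2&=(1-P_j)(u_{j-1}u_j+\delta_jv_j).\label{eq:in}
\end{align}
Consequently, with $K_j=(1-Q_j)r_j-(1-P_j)$,
\begin{equation}\label{eq:diff}
R_{j-1}-R_j=\delta_j\,(P_ju_{j-1}+Q_ju_j-K_jv_j).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:fund} and \eqref{eq:uv},
$$
R_j=u_j^2-\frac{\a_{2j}\pi_{2j-1}\pi_{2j+1}}{\a_{2j+1}\pi_{2j}(0)^2}
=u_j^2+(1-Q_j)\delta_j(u_j+r_jv_j),
$$
which is \eqref{eq:out}. In the corresponding expression for $R_{j-1}$ we substitute $\a_{2j-2}\pi_{2j-3}=(x\pi_{2j-2}-\pi_{2j-1})/\g_{2j-1}$ and get
$$
R_{j-1}=u_{j-1}^2+\frac{x^2v_j(v_j-u_{j-1})}{\a_{2j-1}\g_{2j-1}}
=u_{j-1}^2+(1-P_j)\delta_j(v_j-u_{j-1}).
$$
This is \eqref{eq:in}. Subtraction gives \eqref{eq:diff}.
\end{proof}

\begin{rem}\label{rem:even}{\rm
It is enough to treat odd $n$. Indeed, $f_n$ depends only on $\a_1,\dots,\a_n$, so we may replace $\a_k$ by $\a_n$ for all $k>n$. This preserves (I), (D), concavity of $(\a_k)$ and the monotonicity of $(b_k)$ assumed below. After the replacement $E_{n+1}=E_n$ by \eqref{eq:E}, so $f_{n+1}$ is a constant multiple of $f_n$.}
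\end{rem}

\begin{thm}\label{thm:b}
{\rm(i)} Assume {\rm(I)} and that $(b_n)$ is increasing. Then for all real $x$
\begin{align}
f_n(x)&\ge\frac{\a_2\g_3}{\a_n\g_n}\,f_n(0),\qquad n\ge3,\label{eq:b1}\\
f_n(x)&\ge\frac{4\a_1}{1+2\a_1}\,f_n(0),\qquad n\ge1.\label{eq:b2}
\end{align}

{\rm(ii)} Assume {\rm(D)} and that $(b_n)_{n\ge1}$ is decreasing. Then both inequalities hold in the reverse direction.

In each case and for each admissible value of $\a_1$ there is a sequence for which \eqref{eq:b2} is an equality with $n=3$ and some $x\in(0,1)$.
\end{thm}

\begin{proof}
(i) Let $L_j=R_j-Q_ju_j^2$. By \eqref{eq:out},
$$
L_1=(1-Q_1)\big(1+(r_1-1)x^2/b_1\big)\ge\a_2/\a_3.
$$
Let $j\ge2$. The inequality $b_{2j-1}\ge b_{2j-2}$ is equivalent to $P_j\le Q_{j-1}$, and we also have $r_j\ge1$. Hence \eqref{eq:out} and \eqref{eq:in} give
\begin{equation}\label{eq:chain}
L_j\ge\frac{1-Q_j}{1-P_j}\,(R_{j-1}-P_ju_{j-1}^2),\qquad
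R_{j-1}-P_ju_{j-1}^2\ge L_{j-1}.
\end{equation}
Since
$$
\frac{1-Q_j}{1-P_j}=r_j\,\frac{\a_{2j-1}\g_{2j-1}}{\a_{2j+1}\g_{2j+1}},
$$
induction yields $R_j\ge L_j\ge\a_2\g_3/(\a_{2j+1}\g_{2j+1})$. By Remark \ref{rem:even} this proves \eqref{eq:b1}, and also $f_2(x)\ge f_2(0)$. The polynomial $f_1$ is constant.

The constant in \eqref{eq:b1} is at least $4b_2\ge\max\{2\a_2,4\a_1\g_2\}$. We get \eqref{eq:b2} from the first entry if $\a_2\ge2\a_1/(1+2\a_1)$, and from the second entry otherwise.

(ii) Now $r_j\le1$, $P_j\ge Q_{j-1}$ and $Q_j\le0$, so the same induction gives $R_j\le L_j\le\a_2\g_3/(\a_{2j+1}\g_{2j+1})$. This is the reverse of \eqref{eq:b1}, and it also gives $f_2(x)\le f_2(0)$. For $n\ge3$ we have $\a_n\g_n\ge\a_3\g_3$, so the constant is at most $\a_2/\a_3$. The condition $b_2\le b_1$ means that $\a_2(1+\a_1-\a_3)\le\a_1$. As $y(1+\a_1-y)$ increases on $[1/2,\a_1]$, we conclude that
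$$
\frac{\a_2}{\a_3}\le\frac{\a_1}{\a_3(1+\a_1-\a_3)}\le\frac{4\a_1}{1+2\a_1}.
$$

Finally, take $\a_2=2\a_1/(1+2\a_1)$ and $\a_n=1/2$ for $n\ge3$. Then $\a_2$ lies between $\a_1$ and $1/2$, while $b_1=b_2=\a_2/2$ and $b_n=1/4$ for $n\ge3$. So the hypotheses of (i) or (ii) hold. At $x=\sqrt{b_1}$ we have $u_1=0$ and $R_1=L_1=2\a_2$.
\end{proof}

\begin{rem}\label{rem:D}{\rm
The hypotheses of (ii) are those of \cite[Thm.~2.7]{BS}. The value $C=2\g_2$ printed in the arXiv version of that theorem appears to be a misprint, since $x=0$ forces $C\ge1$. The method used there gives $C=2\a_1\g_2/\g_1$.

The condition on $(b_n)$ cannot be dropped from (ii). For $\a>1/2$ the sequence \eqref{eq:step} satisfies (D). At $x=2\sqrt{\a\g}$ we have $U_k=k+1$, and \eqref{eq:example} is asymptotic to $4m^2(\g-\a)^2/\g$ as $m\to\infty$.}
\end{rem}

\section{Concave recurrence coefficients}

In the lemmas and the theorem of this section we assume (I) and
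\begin{equation}\label{eq:concave}
d_0\ge d_1\ge d_2\ge\cdots.
\end{equation}
Then $b_n-b_{n-1}=\g_nd_{n-1}-\a_nd_n\ge0$, so $r_j\ge1$ and the proof of Theorem \ref{thm:b}(i) applies. Moreover $(Q_j)$ is decreasing, and $Q_j\le1/(2j+1)$ because $\a_{2j+1}\ge(2j+1)d_{2j}$.

The first lemma says that the worst case in \eqref{eq:diff} is $d_{2j-1}=d_{2j}$. Put $T_j=d_{2j}/\g_{2j+1}$ and
$$
P_j^0=\frac{T_j}{1+2T_j},\qquad
K_j^0=\frac1{1+T_j}\Big(\frac{Q_j^2}{1-2Q_j}-\frac{T_j^2}{1+2T_j}\Big).
$$

\begin{lem}\label{lem:equal}
If $v\ge u\ge0$, then $P_ju-K_jv\le P_j^0u-K_j^0v$, with equality when $d_{2j-1}=d_{2j}$. Furthermore
\begin{equation}\label{eq:PK}
P_j^0\le\frac{Q_j}{1+2Q_j},\qquad K_j\ge K_j^0\ge\frac{15}4Q_j^3.
\end{equation}
\end{lem}

\begin{proof}
We have $K_jv-P_ju=((1-Q_j)r_j-1)v+P_j(v-u)$. Keep $\a_{2j}$ and $\a_{2j+1}$ fixed, and increase $\a_{2j-1}$ to $\a_{2j}-d_{2j}$. Both $r_j$ and $P_j$ decrease, and at the end
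\begin{equation}\label{eq:r0}
P_j=P_j^0,\qquad (1-Q_j)r_j=\frac{(1-Q_j)^2}{(1-2Q_j)(1+T_j)},\qquad K_j=K_j^0.
\end{equation}
This proves the first claim, and $u=0$ gives $K_j\ge K_j^0$. Next, $0\le T_j\le Q_j$ by (I). On this range $P_j^0$ increases and $K_j^0$ decreases with $T_j$. For $T_j=Q_j=Q$ we have
$$
K_j^0=\frac{4Q^3}{(1+Q)(1-4Q^2)},\qquad
(1+Q)(1-4Q^2)\le1+Q-4Q^2\le\frac{17}{16}<\frac{16}{15}.\qedhere
$$
\end{proof}

The second lemma allows us to stop the recursion at any index.

\begin{lem}\label{lem:tail}
For $m\ge J\ge1$ and real $x$ we have $R_m\ge R_J-Q_Ju_J^2$.
\end{lem}

\begin{proof}
For $j\ge1$ write $\a=\a_{2j+1}$, $\g=\g_{2j+1}$, $d=d_{2j+1}$, and put
$$
M_j=\frac{P_j+Q_j}2,\qquad
\eta_j=\frac12\Big(\frac d\g+\frac d{\a+2d}\Big).
$$
By \eqref{eq:concave},
$$
Q_j\ge\frac d\a,\qquad P_j\ge\frac d{\g+2d},\qquad
P_{j+1}=\frac d\g,\qquad Q_{j+1}\le\frac d{\a+2d}.
$$
From $\a+d\le1/2$ we get $\a+2d\le\g$. Also $\frac1\a-\frac1{\a+2d}\ge\frac1\g-\frac1{\g+2d}$. Together these give
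\begin{equation}\label{eq:eta}
\max\{P_{j+1},M_{j+1}\}\le\eta_j\le\min\{Q_j,M_j\}.
\end{equation}

Let $j\ge2$. If $P_j\le Q_j$, then \eqref{eq:diff} and $K_j\delta_jv_j\ge0$ imply
$$
R_{j-1}-R_j\le M_j(u_{j-1}^2-u_j^2)-\frac{Q_j-P_j}2\,\delta_j^2\le M_j(u_{j-1}^2-u_j^2).
$$
If $P_j>Q_j$, then \eqref{eq:chain} and $L_{j-1}>0$ imply
$$
R_j-Q_ju_j^2\ge R_{j-1}-P_ju_{j-1}^2.
$$
In both cases \eqref{eq:eta} shows that $R_j-\eta_ju_j^2\ge R_{j-1}-\eta_{j-1}u_{j-1}^2$. Hence
$R_m\ge R_m-\eta_mu_m^2\ge R_J-\eta_Ju_J^2\ge R_J-Q_Ju_J^2$.
\end{proof}

\begin{thm}\label{thm:concave}
Assume {\rm(I)} and that $(\a_n)_{n\ge0}$ is concave. With $c_*$ given by \eqref{eq:cstar} we have
$$
f_n(x)\ge c_*f_n(0),\qquad x\in\mathbb R,\ n\ge1.
$$
Equality holds for $n=3$ and some $x\in(0,1)$ when
$$
\a_1=\frac12-s_*,\qquad \a_2=\frac{1-s_*}2,\qquad \a_k=\frac12\ \text{ for } k\ge3.
$$
\end{thm}

\begin{proof}
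By Remark \ref{rem:even} it suffices to show that $R_m\ge c_*$ for $m\ge1$. Fix $x$. Let $J$ be the first index in $\{1,\dots,m\}$ with $u_J<0$, and let $J=m$ if there is none. Write $\bar u_j=\max\{u_j,0\}$. Since $r_j\ge1$, induction in \eqref{eq:uv} gives, for $1\le j\le J$,
\begin{equation}\label{eq:phase}
\delta_j\ge0,\qquad v_j\ge u_0+\dots+u_{j-1}\ge j\,u_{j-1}\ge0.
\end{equation}
Put
$$
\psi_j=(\bar u_{j-1}-\bar u_j)\,(P_j^0\bar u_{j-1}+Q_j\bar u_j-K_j^0v_j),\qquad 1\le j\le J.
$$
If $u_j\ge0$, then $R_{j-1}-R_j\le\psi_j$ by \eqref{eq:diff} and Lemma \ref{lem:equal}. If $u_J<0$, the same two results give
$$
R_{J-1}-(R_J-Q_Ju_J^2)\le\psi_J+u_J\big[(Q_J-P_J^0)u_{J-1}+K_J^0v_J\big]\le\psi_J.
$$
We add these inequalities, using Lemma \ref{lem:tail} if $u_J<0$, and obtain
\begin{equation}\label{eq:sum}
1-R_m\le\psi_1+\dots+\psi_J.
\end{equation}

\emph{The first term.} Let $Q=Q_1\in[0,1/3]$, $\tau=t_3\in[0,1]$ and $\xi=1-\bar u_1\in[0,1]$. We have $(1-Q)/(1+T_1)=1-Q/\g_2$ and $2\g_2=1+Q+(1-Q)\tau$. So \eqref{eq:r0} yields
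$$
P_1^0-K_1^0=1-\frac{1-Q}{1-2Q}\Big(1-\frac Q{\g_2}\Big)=Q\big(1-k(Q,\tau)\big),
$$
where
\begin{equation}\label{eq:k}
k(Q,\tau)=\frac{2(1-Q)}{1-2Q}\Big(1-\frac1{1+Q+(1-Q)\tau}\Big).
\end{equation}
Therefore
\begin{equation}\label{eq:psi1}
\psi_1=Q\xi\big(2-\xi-k(Q,\tau)\big).
\end{equation}

\emph{The other terms.} We claim that
\begin{equation}\label{eq:rest}
\sum_{j=2}^J\psi_j\le\omega(Q_2)\,\bar u_1^2,\qquad
\omega(y):=\min\Big\{y,\ \frac19+\frac18\Big(y-\frac19\Big)\Big\}.
\end{equation}
We may assume $J\ge2$. By \eqref{eq:PK} and \eqref{eq:phase},
$$
\psi_j\le(\bar u_{j-1}-\bar u_j)(B_j\bar u_{j-1}+Q_j\bar u_j),\qquad
B_j:=\frac{Q_j}{1+2Q_j}-\frac{15}4\,jQ_j^3.
$$
Since $B_j\le Q_j\le Q_2$, we have $\psi_j\le Q_2(\bar u_{j-1}^2-\bar u_j^2)$. This proves \eqref{eq:rest} when $Q_2\le1/9$.

Suppose that $z=Q_2-1/9>0$. For $j\ge3$ we have $Q_j\le1/7$, so $B_j\le Q_j/(1+2Q_j)\le1/9$. The function $y-\frac{45}4y^3$ increases on $[0,1/7]$ to the value $\frac{151}{1372}<\frac19$, so also $B_j+Q_j\le2/9$. It follows that
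$$
B_j\bar u_{j-1}+Q_j\bar u_j=B_j(\bar u_{j-1}-\bar u_j)+(B_j+Q_j)\bar u_j
\le\tfrac19(\bar u_{j-1}+\bar u_j),
$$
and hence $\sum_{j=3}^J\psi_j\le\bar u_2^2/9$. For $j=2$ we use two inequalities valid for $y\ge0$:
$$
\frac y{1+2y}\le\frac{2+25y}{49},\qquad \frac{15}2y^3\ge0.812\,y-0.103.
$$
They come from the tangent lines at $y=0.2$ and $y=0.19$, respectively. They give $B_2+0.3\,Q_2\le\frac2{49}+0.103<\frac{13}{90}$, that is, $B_2<\frac19-0.3\,z$. Thus
$$
\psi_2+\frac{\bar u_2^2}9
\le\frac{\bar u_1^2}9+z(\bar u_1-\bar u_2)(\bar u_2-0.3\,\bar u_1)
\le\Big(\frac19+\frac{0.7^2}4z\Big)\bar u_1^2
\le\Big(\frac19+\frac z8\Big)\bar u_1^2,
$$
and \eqref{eq:rest} is proved.

We know that $Q_2\le1/5$. Moreover $2Q_2\le(\a_5-\a_3)/\a_5\le1-2\a_3=\tau$. Combining \eqref{eq:sum}, \eqref{eq:psi1} and \eqref{eq:rest}, we arrive at
\begin{equation}\label{eq:Phi}
1-R_m\le\Phi:=Q\xi\big(2-\xi-k(Q,\tau)\big)+\omega\big(\min\{\tau/2,1/5\}\big)(1-\xi)^2.
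\end{equation}
Lemma \ref{lem:Phi} below shows that $\Phi\le1-c_*$.

The sequence in the statement is concave because $s_*\le1/3$. It has $d_1=d_2$, $Q=s_*$ and $\tau=0$. Choose $x^2=b_1\xi$ with $\xi=1-k(s_*,0)/2\in(0,1)$. Then $1-R_1=\psi_1=s_*\xi^2=\varphi(s_*)$, so $R_1=c_*$.
\end{proof}

\begin{lem}\label{lem:Phi}
For $0\le Q\le1/3$ and $\xi,\tau\in[0,1]$, the function $\Phi$ in \eqref{eq:Phi} satisfies $\Phi\le\varphi(s_*)=1-c_*$.
\end{lem}

\begin{proof}
On $[0,1/3]$ the derivative $\varphi'(s)$ has the sign of $1-4s-s^2-2s^3$, so the maximum in \eqref{eq:cstar} is attained at $s_*$. In particular
$$
\varphi(s_*)\ge\varphi(1/4)=\frac{49}{400}>\frac{11}{90}.
$$
By \eqref{eq:k}, $k$ is increasing and concave in $\tau$. Hence, as a function of $\tau$, $\Phi$ is convex on $[0,2/9]$, convex on $[2/9,2/5]$ and decreasing on $[2/5,1]$. So only three values of $\tau$ need to be checked. We write $y=Q-1/4\in[-1/4,1/12]$.

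For $\tau=0$ we have
$$
1-\frac k2=\frac{1-2Q-Q^2}{(1+Q)(1-2Q)},\qquad
\Phi=Q\xi(2-k-\xi)\le Q\Big(1-\frac k2\Big)^2=\varphi(Q).
$$

For $\tau=2/9$ we have $k=\dfrac{2(1-Q)(2+7Q)}{(1-2Q)(11+7Q)}\ge\dfrac72Q$, because
$$
8-57Q+77Q^2+98Q^3=\frac3{32}-\frac y8+\Big(\frac{301}2+98y\Big)y^2>0.
$$
Thus $Q(2-\xi-k)\le(2-\xi)^2/14$. Using $\xi^3\le\xi^2$ we get
$$
\Phi\le\frac{\xi(2-\xi)^2}{14}+\frac{(1-\xi)^2}9
\le\frac19+\frac4{63}\xi-\frac{13}{126}\xi^2\le\frac{11}{91}.
$$

For $\tau=2/5$ we have $k=\dfrac{2(1-Q)(2+3Q)}{(1-2Q)(7+3Q)}\ge\dfrac{25}6Q$, because
$$
24-163Q+239Q^2+150Q^3\ge\frac{17}{32}-\frac{123}8y+314y^2>0.
$$
Thus $Q(2-\xi-k)\le\frac3{50}(2-\xi)^2\le\frac3{25}(2-\xi)$. Since $\omega(1/5)=\frac{11}{90}>\frac3{25}$,
$$
\Phi\le\frac{11}{90}\big(\xi(2-\xi)+(1-\xi)^2\big)=\frac{11}{90}.\qedhere
$$
\end{proof}

Our three theorems sharpen \cite[Cor.~2.9 and 2.10]{BS} as follows.

\begin{cor}\label{cor:density}
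Assume {\rm(I)} or {\rm(D)}, and $\lim\a_n=1/2$. Then $\mu$ has a positive continuous density $g$ on $(-1,1)$, and there
\begin{enumerate}
\item[(i)] $\sqrt{1-x^2}\,g(x)\le1/(\pi\a_1)$ under {\rm(I)};
\item[(ii)] $\sqrt{1-x^2}\,g(x)\le g(0)/c_*$ under {\rm(I)} if $(\a_n)_{n\ge0}$ is concave;
\item[(iii)] $\sqrt{1-x^2}\,g(x)\ge g(0)(1+2\a_1)/(4\a_1)$ under {\rm(D)} if $(b_n)_{n\ge1}$ is decreasing.
\end{enumerate}
The constants are best possible, in {\rm(i)} for each $\a_1<1/2$.
\end{cor}

\begin{proof}
We argue as in \cite[Cor.~2.9]{BS}. The orthonormal polynomials $\hat p_n=\sqrt{h_n/\g_n}\,p_n$ have recurrence coefficients $\lambda_n=\sqrt{\a_{n+1}\g_n}$, which tend to $1/2$ and have bounded variation. Under these two conditions the theorem of M\'at\'e and Nevai \cite{MN} states that $\mu$ has a positive continuous density $g$ on $(-1,1)$ and that
$$
\hat p_n^2(x)-\hat p_{n-1}(x)\hat p_{n+1}(x)\to\frac{2\sqrt{1-x^2}}{\pi g(x)},\qquad -1<x<1.
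$$
The left-hand side is a quadratic form in $\hat p_{n-1}(x),\hat p_n(x)$ whose coefficients converge to those of a positive definite form. So $(\hat p_n(x))$ is bounded. Since $(h_n/\g_n)\Delta_n=\hat p_n^2-(1+o(1))\hat p_{n-1}\hat p_{n+1}$, we get
$$
h_nf_n(x)\to\frac1{\pi\sqrt{1-x^2}\,g(x)}.
$$
Now apply Theorems \ref{thm:mono}, \ref{thm:concave} and \ref{thm:b}(ii). In the extremal examples $\a_n=1/2$ from the relevant index on, and from that index $h_nf_n$ is independent of $n$ by \eqref{eq:E}. For \eqref{eq:step} we also have $h_{2m+1}f_{2m+1}(0)=1$ by \eqref{eq:zero}. Hence the same examples show sharpness here.
\end{proof}

\section{Continuous $q$-ultraspherical polynomials}

Let $p_n(x)=C_n(x;\beta|q)/C_n(1;\beta|q)$ with $0\le\beta,q<1$. As recalled in \cite[Sect.~4]{BS}, the coefficients in \eqref{eq:rec} are determined by
\begin{equation}\label{eq:q}
\a_{n+1}=\frac{\lambda_n^2}{1-\a_n},\qquad
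\lambda_n^2=\frac{(1-q^{n+1})(1-\beta^2q^n)}{4(1-\beta q^n)(1-\beta q^{n+1})}.
\end{equation}
Berg and Szwarc obtained \eqref{eq:purpose} for $q\le\beta$, with a constant depending on the parameters. We can now cover both orderings of $\beta$ and $q$.

\begin{thm}
For $-1<x<1$ and $n\ge1$ we have $c\,f_n(0)\le f_n(x)\le f_n(1)$, where
$$
c=c_*\ \text{ if } q\le\beta,\qquad
c=\frac{(1-q)(1+\beta)}{4(1-\beta q)}\ \text{ if } \beta<q.
$$
\end{thm}

\begin{proof}
If $q\le\beta$, then $(\a_n)_{n\ge0}$ is increasing and concave with limit $1/2$ by \cite[Thm.~4.1(ii)]{BS}, and Theorem \ref{thm:concave} applies. If $\beta<q$, then $(\lambda_n)$ increases to $1/2$ by \cite[Thm.~4.1(i)]{BS}. Induction in \eqref{eq:q} then gives (I), and Theorem \ref{thm:mono} applies with $\a_1=\lambda_0^2$. The upper bound is Proposition \ref{prop:end}.
\end{proof}

\end{document}
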